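# Proof of a nonvanishing string tension in a fluid membrane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dynamically triangulated spheres with $N$ vertices, bending rigidity $b\ge0$ and measure $\prod_i q_i^\alpha$, with two vertices held at distance $L$. For $\alpha\le-C_0(1+b)$ we prove that the string tension converges to a constant $\sigma_0>0$ whenever $\log^2N\ll L\ll N$. This constant is of order $\sqrt{|\alpha|}$ and equals the critical limit of the grand canonical tension.

*Keywords:* String tension; Elastic membranes; Dynamical triangulations; Collapsed phase

## 1 Introduction

Dynamically triangulated surfaces with a bending energy are a standard discretization of the Helfrich and Polyakov–Kleinert model [1,2]. When two vertices are held at distance $L$, the partition function is expected to decay as $e^{-\sigma L}$. Following [3] we call $\sigma$ the string tension; it is the mass gap of [4,5]. It differs from the tension per unit area of a frame, which Ambjørn and Durhuus bounded from below [6].

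In the Gaussian model, positivity of $\sigma$ away from the critical chemical potential is standard [5]. The question is whether it persists when the surface becomes infinitely large. Ambjørn et al. [4], working at $\alpha=0$, expected $\sigma$ to vanish as a power of $L/N$ for every $b$. Koibuchi, Kusano, Nidaira and Suzuki [3] simulated $\alpha=-5.5$ with $N\lesssim1500$ and $L\propto\sqrt N$. For their largest ratio $L/\sqrt N$ they found evidence of a nonzero limit in the smooth phase. The sequel [7] fitted $\sigma\propto N^{-\kappa}$ with $\kappa=-0.017\pm0.041$, described the results as inconclusive, and anticipated the same effect in the canonical ensemble. We know of no proof for any value of the couplings.

A collapsed phase at large negative $\alpha$ has long been predicted from series and simulations [8,9]. An analogous condensation has been proved for random trees [10]. Collapsed polymers are also known to resist extension with a finite force [11,12].

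In this article we prove that the tension is nonvanishing for every $b\ge0$, provided that $\alpha\le-C_0(1+b)$. The limit is the same throughout $\log^2N\ll L\ll N$, and in particular for every ratio $L/\sqrt N$. The absolute constant $C_0$ is large, so the point simulated in [3] lies outside this region.

The proof adapts several classical tools: discharging, a Peierls estimate, reflection inequalities in the spirit of [13], a finite-size criterion in the spirit of [14], and concatenation of surfaces as in [5]. The main difficulty is that defects occur with positive density, so that the critical chemical potential is not known explicitly. We handle this by summing exactly over certain subsurfaces, called lenses, whose total weight can be bounded at the critical point by reflection.

## 2 The model

A triangulation $T$ is a simplicial triangulation of the oriented sphere with $N\ge4$ vertices. It is rooted at an oriented edge, and the face to the left of that edge is the root face. Rooting multiplies the usual symmetry factor by $6N-12$ and does not affect the tension. The vertex $i$ has position $X_i\in\mathbf R^3$ and degree (co-ordination number) $q_i$. A $q$-vertex is a vertex of degree $q$.

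The Hamiltonian of [3] is $S=S_1+bS_2-\mu N-\alpha\sum_i\log q_i$, with
$$S_1=\sum_{(ij)}|X_i-X_j|^2,\qquad S_2=\sum_{(ij)}(1-\cos\theta_{ij}).$$
Here $\theta_{ij}$ is the angle between the normals of the two faces on the bond $(ij)$. Terms involving a degenerate triangle are set to zero. Each term of $S_2$ lies in $[0,2]$ and is invariant under dilations and reversal of orientation.

Put $a=-\alpha$ and $z=4^\alpha e^\mu$. Then $e^{-S}=z^NW$, where
$$W=\prod_i(q_i/4)^{-a}\,e^{-S_1-bS_2}.$$
Let $Z_N=\sum_T\int W\,dX$, with the root vertex fixed at the origin. For a unit vector $\mathbf e$, let
$$Z_N(L)=\sum_T\sum_{u\ne v}\int_{X_u=0,\ X_v=L\mathbf e}W\,dX,\qquad Z(\mu;L)=\sum_Nz^NZ_N(L).$$
The radius of convergence of $\sum_Nz^NZ_N$ is denoted by $z_c=4^\alpha e^{\mu_c}$.

Rescaling $X$ gives $\langle S_1\rangle=3(N-1)/2$ in the ensemble $Z_N$. With two fixed vertices it gives
$$Z_N(L')\ge(L'/L)^{3N}Z_N(L)\qquad(0<L'\le L),\tag{1}$$
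$$\sigma_N(L):=-\partial_L\log Z_N(L)=\frac{2\langle S_1\rangle-3(N-2)}{L}.\tag{2}$$
Up to a term $6/L$, Eq. (2) is the observable of [3] at fixed $N$.

From now on $a\ge C_0(1+b)$, with $C_0$ sufficiently large. Constants with a subscript are absolute. The constants $c,C$ may depend on $a,b$ and change from line to line. We use Tutte's result [15] that there are at most $C_2^N$ rooted triangulations with $N$ vertices.

## 3 Cutting and gluing technique

### 3.1 An inequality for the degrees

Define the nondecreasing function
$$g(3)=-4,\quad g(4)=0,\quad g(5)=3,\quad g(6)=5,\quad g(q)=\min(q,24)\quad(q\ge7).$$

**Lemma 1.** *Every triangulation satisfies $\sum_ig(q_i)\ge-16$.*

*Proof.* We use induction on $N$. The claim is clear unless there are at least five 3-vertices. In a triangulation with five or more vertices the 3-vertices are pairwise nonadjacent, and deleting one leaves a triangulation. If a 3-vertex is adjacent to a 4-vertex, its deletion turns the latter into a 3-vertex and does not increase the sum. So we may assume that there is no such pair.

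Delete all 3-vertices to obtain $T'$. They lay in distinct faces of $T'$, so $T'$ has at least five vertices. Next delete the 3-vertices of $T'$ to obtain $T''$. By our assumption these have degree 5 or 6 in $T$. Each face of $T''$ is therefore empty or contains one of the following clusters.

| Cluster | Sum of $g$ | Number $t$ of bonds to a corner |
|---|---|---|
| a 3-vertex | $-4$ | 1 |
| a 5-vertex and two 3-vertices | $-5$ | 2 or 3 |
| a 6-vertex and three 3-vertices | $-7$ | 3 |

If $T''$ is a doubly covered triangle, the total is at least $-14$. Otherwise $T''$ is a triangulation. Call a vertex of $T''$ big if its degree $q$ in $T$ is at least 24, and small otherwise. A small vertex pays $t+1$ to each adjacent cluster. An edge of $T''$ with two big ends pays 4 to each side.

Every cluster receives at least its deficit. With two or more small corners, the three types receive at least $4,6,8$. With exactly two big corners they receive at least $6,7,8$. With three big corners they receive 12.

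By planarity, the edges pay in total at most 24 times the number of big vertices. This is covered by $g=24$ at those vertices.

It remains to check that a small vertex pays at most $g(q)$. Suppose it meets $k$ clusters and has degree $q''\ge3$ in $T''$. It pays $k+q-q''\le q$, which suffices for $q\ge7$. Its degree in $T'$ is at least 4, and each cluster contains a 3-vertex adjacent to it, so $k\le q-4$. Hence it pays nothing if $q=4$, and at most $2q-7=g(q)$ if $q=5,6$. The total is thus nonnegative. ∎

We shall combine the lemma with
$$\log(q/4)\ge0.073\,g(q)+0.002\log q\qquad(q\ne4).\tag{3}$$
This is checked directly at $q=3,5,6,7,24$. It follows by concavity on $[7,24]$ and by monotonicity beyond.

In particular $\prod_i(q_i/4)^{-a}\le e^{2a}$. Integrating along a spanning tree gives $Z_N\le e^{2a}C_3^N$, so that
$$z_c\ge1/C_3.\tag{4}$$

### 3.2 Lenses

A *lens* $P$ is a simplicial triangulation of an oriented disc with the following properties.

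- Its boundary is a 4-cycle $p,w,p',w'$ without chords.
- The vertex $w$ has exactly one interior neighbor $y$, and $w'$ has exactly one interior neighbor $y'$.
- Both $y$ and $y'$ have degree 4.

We call $p,p'$ the *poles* and $y,y'$ the *ends*. The *volume* $n(P)$ is the number of interior vertices. The *length* $\ell(P)$ is the number of interior vertices adjacent to both poles. The ends coincide only if $n=1$, and are adjacent only if $n=2$. Since there are no chords, the interior vertices span a connected graph.

Fix $X_{p'}-X_p=h$ and define
$$\Lambda_P(h)=\int\prod_{i\ \rm interior}z(q_i/4)^{-a}dX_i\;e^{-S_1^P-bS_2^P}.$$
Here $S_1^P$ contains the bonds with an interior endpoint, except $wy$ and $w'y'$. The sum $S_2^P$ contains the interior edges neither of whose faces contains $w$ or $w'$. By dominated convergence, $\Lambda_P$ is continuous in $h$. An end at position $Y$ carries the factor
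$$\omega(Y)=z\,e^{-|Y-X_p|^2-|Y-X_{p'}|^2},\qquad\int\omega\le2z.$$

Let $P,Q$ have volume at least 3. Delete $w,w'$ from both, and glue $P$ to the mirror image of $Q$ along $p,y,p',y'$. The result $P\#Q$ is a triangulated sphere with $N=n(P)+n(Q)$, which we root at the edge $py$. This rooted sphere and the vertex $y'$ determine $P$ and $Q$. Let $W^*$ denote its weight $W$ without the degree factors of the two poles, so that $W^*\le N^{2a}W$.

For a family $\mathcal F$ of such lenses, write $\sum_{\mathcal F}\Lambda_P=\iint\omega(Y)\omega(Y')\chi(Y,Y')\,dY\,dY'$. By the Cauchy–Schwarz inequality, its square is at most $(2z)^2\iint\omega\omega\chi^2$. Gluing adds four bending terms, so
$$\Big(\sum_{P\in\mathcal F}\Lambda_P(h)\Big)^2\le4e^{8b}\sum_{P,Q\in\mathcal F}z^N\int_{X_p=0,\ X_{p'}=h}W^*(P\#Q)\,dX.\tag{5}$$

**Lemma 2.** *We have $z_c\le2e^{6b}$. For $z\le z_c$ and all $\ell,h$,*
$$\Lambda^{(\ell)}(h):=\sum_{\ell(P)=\ell}\Lambda_P(h)\le4e^{10b}.$$

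*Proof.* Let $z<z_c$ and $B=2ze^{4b}$. We show that $\Lambda^{(\ell)}\le B$, which is clear for $\ell=1$.

For $\ell\ge2$, take two lenses of length $\ell$, delete $w'$ from each, and glue one to the mirror image of the other along $p,y',p'$. This gives a lens of length $2\ell-1$ that determines the pair. Two bending terms are added, so Cauchy–Schwarz in the position of $y'$ gives
$$\Lambda^{(2\ell-1)}/B\ge\big(\Lambda^{(\ell)}/B\big)^2.$$

Suppose that $\Lambda^{(\ell)}(h)>B$ for some $h$. By lower semicontinuity, $\Lambda^{(\ell)}\ge(1+\delta)B$ on a ball, for some $\delta>0$. Iteration then makes $\int\Lambda^{(\ell')}(h)^2dh$ unbounded in $\ell'$. But for $\ell'\ge3$, Eq. (5) bounds this integral by $4e^{8b}\sum_NN^{2a+1}z^NZ_N<\infty$, a contradiction.

The lens of volume 2 has $\Lambda_P(0)\ge z^2e^{-2b}\pi^3/8^{3/2}\ge z^2e^{-2b}$. Comparing with $B$ gives $z\le2e^{6b}$. Finally let $z\uparrow z_c$. ∎

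### 3.3 The core

Let $M$ be a set of at most 17 marked vertices of $T$, including the three vertices of the root face.

A *rung* is an edge between two 4-vertices whose two faces have apexes of degree at least 5. These apexes are its *poles*. Its *arc* joins the poles through the two faces and the midpoint of the rung. Distinct rungs share no face, so arcs meet only at poles.

Two arcs with the same poles $p,p'$ bound two open discs. Such a disc is *removable* if it contains neither a marked vertex nor an edge $pp'$. The vertices in it then form the interior of a lens, where $w,w'$ are the outer endpoints of the two rungs. Indeed $w\ne w'$, since otherwise the root face would be $pwp'$ and the disc would contain $pp'$.

Maximal removable discs are disjoint and share no arc. To see this, consider two removable discs.

- If their pairs of poles differ, their boundaries meet in at most one point. The discs are then nested, or disjoint, or together contain all vertices but at most one. The last case is excluded by the marks.
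- If they have the same poles and overlap or share an arc, they merge into a removable disc, because some marked vertex is not a pole.

Consecutive maximal discs with the same poles are separated by a mark or by the edge $pp'$. Each pair of poles therefore has at most 18 of them.

We call the lenses of the maximal discs *maximal lenses*. The *core* $V$ is the set of vertices lying in none of these discs. It contains $M$ and the boundary vertices of every maximal lens. Let $D\subset V$ consist of the vertices whose degree in $T$ is not 4.

Replacing each maximal lens by the lens of volume 1 gives a triangulation $T_0$. A vertex plays the role of $w$ or $w'$ for at most two lenses, so there are at most $|V|$ maximal lenses. The graph induced on $V$ is connected, since every other vertex of $T_0$ is surrounded by a cycle in $V$.

**Lemma 3.** $|V|\le7|D|+17$.

*Proof.* We may assume $N\ge7$. Let $x$ be an unmarked 4-vertex of $V$. An edge entering a maximal disc either starts at a pole or is a rung. Hence every neighbor of $x$ of degree other than 4 belongs to $D$. There are three cases.

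(a) The vertex $x$ has at least three neighbors in $D$.

(b) It lies in a face of three 4-vertices. No edge of this face is a rung, so all three vertices are in $V$. Their other neighbors form a triangle. If a vertex of that triangle had degree 4, then $T$ would be the octahedron. So the triangle lies in $D$, and distinct faces of this kind are vertex-disjoint.

(c) Its neighbors are $p,w,p',w'$ in cyclic order, and exactly $w,w'$ have degree 4. If $p$ or $p'$ had degree 3, then $N=5$. So $xw$ and $xw'$ are rungs, and $x$ lies in a removable disc. This contradicts $x\in V$.

Contract each face in (b) to a point. These points and the vertices in (a) each have at least three neighbors in $D$. By Euler's inequality for bipartite planar graphs, there are at most $2|D|$ of them. They account for at most $6|D|$ vertices. ∎

### 3.4 A Peierls estimate

Put $K=10e^{10b}$. For $n\le\infty$, let $H(z,n)$ be the condition
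$$z\le K,\qquad\sum_{\ell(P)=\ell,\ n(P)\le n}\Lambda_P(h)\le K\quad\text{for all }\ell,h.$$
By Lemma 2, $H(z,\infty)$ holds for $z\le z_c$.

Choose distinct vertices $u_1,\dots,u_k$, where $2\le k\le14$. Let $M$ consist of these and the vertices of the root face. Fix the positions of the first $j\ge1$ of the $u_i$, and let $R$ be the largest distance between these positions. Write $S_1^V$ for the part of $S_1$ coming from bonds within $V$.

**Lemma 4.** *Assume $H(z,n)$. Summing over all $N,T,u_1,\dots,u_k$ whose maximal lenses have volume at most $n$, we have*
$$\sum z^N\int W\,e^{|V|+S_1^V/4}\,dX\le Ce^{-c_1\sqrt a\,R}.\tag{6}$$
*The same holds with the degree factors of $u_1,u_2$ omitted, if the sum is restricted to $T$ having no rung with poles $u_1,u_2$. The constant $C$ does not depend on $z$, $n$ or the fixed positions.*

*Proof.* Let $U=\emptyset$ in the first case and $U=\{u_1,u_2\}$ in the second. Passing from $T$ to $T_0$ does not increase degrees in $V$, and the new vertices have degree 4. Lemma 1 applied to $T_0$ therefore gives $\sum_{V\setminus U}g(q_i)\ge-64$. By (3),
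$$\prod_{V\setminus U}(q_i/4)^{-a}\le e^{5a}\prod_{D\setminus U}q_i^{-a/500}.$$

The pairs of poles of maximal lenses form a simple planar graph on $D$. By successively removing vertices of degree at most 5, we can assign each pair to one of its members so that no vertex receives more than five pairs. Reassign every pair meeting $U$ to its member outside $U$. Each vertex now has at most 7 pairs, and hence at most 126 lenses.

The length of a lens is at most the degree of either pole, so $\prod_P\ell(P)^2\le\prod_{D\setminus U}q_i^{252}$. Taking $a/1000\ge252$ and using Lemma 3, we get
$$\prod_{V\setminus U}(q_i/4)^{-a}\le Ce^{-c_2a|V|}\prod_P\ell(P)^{-2}.\tag{7}$$

Fix $|V|=r$. Fix also $T_0$, its marks, and the location and boundary labelling of its lenses. Since $T_0$ has at most $2r$ vertices, there are at most $C_4^r$ choices. Drop all terms of $S_1$ and $S_2$ other than $S_1^V$ and those occurring in the $\Lambda_P$. For fixed positions of the core, the lenses then decouple. By (7) and $H(z,n)$, each contributes at most $K\sum_\ell\ell^{-2}\le2K$.

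The core is connected, so $S_1^V\ge R^2/r$ and
$$e^{-3S_1^V/4}\le e^{-R^2/4r}\,e^{-S_1^V/2}.$$
Integrating along a spanning forest rooted at the fixed vertices bounds the integral of the last factor by $(2\pi)^{3r/2}$. The left side of (6) is thus at most
$$C\sum_r(C_5K^2)^r\,e^{-c_2ar-R^2/4r}.$$
For $C_0$ large we have $C_5K^2\le e^{c_2a/2}$. The claim follows from $c_2ar/4+R^2/4r\ge\frac12\sqrt{c_2a}\,R$. ∎

### 3.5 Joining surfaces

Take two triangulations, each with a face and a distinguished corner of that face. To *join* them, delete the two faces and connect the holes by a triangular antiprism, a band with six new bonds and six new faces. The new bond between the distinguished corners determines the band.

Six degrees increase by 2, and twelve bending terms are changed or added. If the six corners lie in a set of diameter $R$, the product of the weights is therefore multiplied by at least
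$$(3/5)^{6a}\,e^{-24b-6R^2}.\tag{8}$$

## 4 Results

### 4.1 The free partition function

Lemma 4 bounds $z_c^NZ_N(L)$ from above. To obtain a tension at $L\propto\sqrt N$, we also need $\log Z_N$ with an error $o(\sqrt N)$.

**Lemma 5.** $e^{-C\log^2N}\le z_c^NZ_N\le C$ *for all $N\ge4$.*

*Proof.* The upper bound follows from (6) with $k=2$, $j=1$. The lower bound takes four steps.

*Step 1: irreducible lenses.* A *joint* of a lens is an edge between two interior 4-vertices whose faces have apexes $p,p'$. The joints cut the lens into a sequence of *irreducible* lenses. Cutting at a joint only removes nonnegative energy terms, so $\Lambda_P\le\Lambda_{P_1}\Lambda_{P_2}$ for the two parts.

Let $\Lambda_m$ be the sum of $\Lambda_P$ over lenses of volume $m$, and $I_m$ the sum over the irreducible ones. We claim that $H(z,n-1)$ implies
$$I_m(h)\le Cm^{-5}\qquad(13\le m\le n).\tag{9}$$
Apply (5) to the irreducible lenses of volume $m$. In $P\#Q$, mark $p,p',y,y'$ and ten further vertices, which can be done in at least $m^{10}$ ways. There is no rung with poles $p,p'$. The interior of each maximal lens is connected and avoids the cycle $p,y,p',y'$, so its volume is at most $m-2$. The second form of Lemma 4 gives $m^{10}I_m^2\le C$, which is (9).

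*Step 2: a finite-size criterion.* We show that for every large $n_0$ there is an $m\in[n_0,3n_0]$ with
$$\sup_h\Lambda_m(h)\ge m^{-2}\qquad\text{at }z=z_c.\tag{10}$$
Suppose not. Choose $z>z_c$ so close to $z_c$ that $\Lambda_m\le m^{-2}$ still holds in this range and $(z/z_c)^{3n_0}\le2$.

Let $n>3n_0$, and assume that $\Lambda_m\le m^{-2}$ for $n_0\le m<n$. At a given length, the volumes up to $3n_0$ contribute at most $8e^{10b}$ by Lemma 2. The remaining volumes below $n$ contribute at most 1. Hence $H(z,n-1)$ holds, and $\sum_{m<n}\Lambda_m\le nK$.

A lens of volume $n$ either has a joint splitting it into volumes in $[n/3,2n/3]$, or has an irreducible part of volume greater than $n/3$. By (9),
$$\Lambda_n\le\sum_{n/3\le m\le2n/3}\Lambda_m\Lambda_{n-m}+(1+nK)^2\max_{n/3<m\le n}I_m\le Cn^{-3}.$$
Here $C$ is independent of $n_0$, so $\Lambda_n\le n^{-2}$ when $n_0$ is large. By induction $H(z,\infty)$ holds. Lemma 4 then makes $\sum_Nz^NZ_N$ finite, contradicting $z>z_c$.

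*Step 3: integration over $h$.* Take $m$ from (10). Let $G(h)$ be the total weight $z_c^{2m}\int W$ of the spheres $P\#Q$ with $n(P)=n(Q)=m$ and poles at $0,h$. By (5) and (10), $G(h_0)\ge m^{-C}$ for some $h_0$.

For $\rho<1$, call a configuration singular if it has a face $(p',i,i')$ such that $X_{p'}$ is within $\rho$ of the line $X_iX_{i'}$, or is farther than $1/\rho$ from $X_i$. Apply (6) with the four positions of $p,p',i,i'$ fixed, and integrate over $X_i,X_{i'}$. For fixed $X_{i'}-X_i$, the first condition confines $X_i$ to a cylinder of radius $\rho$. The second condition has exponentially small weight. So the singular configurations contribute at most $Cm\rho$. This is less than $G(h_0)/2$ when $\rho$ is a sufficiently large negative power of $m$.

In any other configuration, moving $X_{p'}$ by $\delta\le\rho/2$ changes each unit normal by at most $2\delta/\rho$. It therefore changes $S_1+bS_2$ by at most $Cm\delta/\rho$. Hence $G\ge G(h_0)/(2e)$ on a ball of radius $c\rho/m$, and
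$$z_c^{2m}Z_{2m}\ge\frac1{2m}\int G(h)\,dh\ge m^{-C}.\tag{11}$$

*Step 4: all $N$.* In the ensemble $Z_N$, the mean sum of the squared sides of the root face is $3(N-1)/(2N-4)\le9/4$. So at least half of $Z_N$ comes from root faces of diameter at most 3. Join two such surfaces at their root faces, integrate their relative translation over a unit ball, and root the result on the bond that determines the band. By (8),
$$Z_{N+N'}\ge cZ_NZ_{N'}.$$
For large $N$, take $n_0=\lfloor N/7\rfloor$. Then (11) holds for some $2m\in[N/4,6N/7]$. Repeat with $N-2m$ until the remainder is bounded. There are $O(\log N)$ steps, each giving a factor of at least $N^{-C}$. ∎

### 4.2 Concatenation

**Lemma 6.** *Fix $A>0$. Let $L_1$ be sufficiently large, depending on $A,a,b$, and let $z\le z_c$. Suppose that $n\le e^{\sqrt{L_1}}$ and $z^nZ_n(L_1)\ge e^{-\tau L_1}$, where $0\le\tau\le A$. Then there are $d\ge L_1/2$ and $c'>0$ such that, for all $L\ge d$ and $N'\ge4$,*
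$$z^NZ_N(L)\ge c'z^{N'}Z_{N'}\,e^{-(\tau+CL_1^{-1/4})L},\qquad N=N'+n\lfloor L/d\rfloor+4.\tag{12}$$
*Here $C$ depends only on $A,a,b$.*

*Proof.* By (1), $z^nZ_n(|x|)\ge\frac12e^{-\tau L_1}$ on the shell $L_1-1/n\le|x|\le L_1$. By (6), at least half of this weight satisfies $S_1^V\le4(A+1)L_1$, where the marks are $u,v$ and the root face. We first find small faces near $u$ and $v$ in every such configuration.

Take a simple path from $u$ to $v$ in the core. Suppose that neither face on an edge of this path has all its vertices in $V$. Then the edge joins a pole to a 4-vertex lying between two maximal lenses with the same poles. By maximality that vertex is marked. There are at most ten such edges, of total length at most $C\sqrt{L_1}$.

Assign to every other edge of the path an adjacent face with all vertices in $V$. The squared diameters of these faces sum to at most $4S_1^V$. Hence the edges whose face has diameter greater than $L_1^{1/4}$ have total length at most $CL_1^{3/4}$. It follows that there are faces $F,F'$ of diameter at most $L_1^{1/4}$ within distance $CL_1^{3/4}$ of $X_u,X_v$, respectively. They are disjoint for large $L_1$.

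Distinguish a corner in each of them. Integrate over the shell, forget $u,v$ and the root, and re-root at $F$. Select the unit cube of largest weight for the displacement between the two corners, and rotate its center onto the $\mathbf e$ axis. These operations cost at most a factor $Cn^4L_1^3$. We obtain a family of *pieces* whose weight modulo translations is at least $e^{-\tau L_1-C\sqrt{L_1}}$. Their displacement is within distance 1 of $d\mathbf e$, where $|d-L_1|\le CL_1^{3/4}$.

Let $k=\lfloor L/d\rfloor$, and join the following surfaces in order:

- a surface with $N'$ vertices whose root face has diameter at most 3 and whose root vertex $u$ is at the origin;
- $k$ pieces, with the corner of $F$ in the $i$-th piece integrated over the unit ball about $(i-1)d\mathbf e$;
- a tetrahedron with apex $v$ at $L\mathbf e$ and base vertices within distance 1 of it.

By (8), each join gives a factor of at least $e^{-C\sqrt{L_1}}$, except the last, which gives a constant depending on $L_1$.

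Root the result on the bond that determines the first band. In the $i$-th piece, the boundary of $F'$ is a 3-cycle. It bounds a disc that contains $v$, omits the root face, and has $(k-i)n+4$ interior vertices. Discs that are bounded by 3-cycles, contain $v$ and omit the root face are nested, because 3-cycles in a simple plane graph cannot cross. So the cycle is determined, and its distinguished corner determines the next band. Each configuration therefore arises at most $3^k$ times, and (12) follows. ∎

### 4.3 The string tension

**Theorem.** *There are absolute constants $C_0,c_1,C_1>0$ with the following property. For $b\ge0$ and $\alpha\le-C_0(1+b)$ there is a number $\sigma_0=\sigma_0(b,\alpha)$ with*
$$c_1\sqrt{|\alpha|}\le\sigma_0\le C_1\sqrt{|\alpha|}$$
*such that:*

*(i) If $N\to\infty$, $L/\log^2N\to\infty$ and $L/N\to0$, then*
$$-\frac1L\log\frac{Z_N(L)}{Z_N}\longrightarrow\sigma_0.$$

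*(ii) For $\mu<\mu_c$, the limit $\sigma(\mu)=-\lim_{L\to\infty}L^{-1}\log Z(\mu;L)$ exists, and $\sigma(\mu)\downarrow\sigma_0$ as $\mu\uparrow\mu_c$.*

*(iii) In the ensemble $Z_N$, both the graph diameter and the Euclidean diameter are at most $C\log^2N$ with probability tending to one.*

*Proof.* For $0<z\le z_c$ define
$$s(z)=\liminf_{L\to\infty}\Big(-\frac1L\log\max_{n\le e^{\sqrt L}}z^nZ_n(L)\Big),\qquad\sigma_0=s(z_c).$$
The function $s$ is nonincreasing, and (6) gives $s\ge c_1\sqrt a$.

For an upper bound, take a tube of $\lceil L/\sqrt a\rceil$ triangles connected by antiprisms. It has $n=3\lceil L/\sqrt a\rceil$ vertices, all of degree at most 6. Keep successive triangles within unit distance of equally spaced points from $0$ to $L\mathbf e$. Every bond then has length $O(\sqrt a)$, and $b\le a$, so $Z_n(L)\ge e^{-C_6an}$. Thus $s(z)$ is finite, and (4) gives $\sigma_0\le C_1\sqrt a$.

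Given $z$ and $\delta>0$, the definition of $s$ supplies pairs $(n,L_1)$ for Lemma 6 with $\tau=s(z)+\delta$ and arbitrarily large $L_1$. Fix one with $CL_1^{-1/4}\le\delta$.

(i) Eventually $N\le e^{\sqrt L}$, so $z_c^NZ_N(L)\le e^{-(\sigma_0-o(1))L}$ by definition. In the other direction, use (12) at $z_c$ with $N'=N-n\lfloor L/d\rfloor-4$. Since $L=o(N)$, we have $N'\ge N/2$ eventually. Lemma 5 shows that $z_c^{N'}Z_{N'}$ and $z_c^NZ_N$ are both $e^{o(L)}$. All limit points therefore lie in $[\sigma_0,\sigma_0+2\delta]$, and $\delta$ is arbitrary.

(ii) For $z<z_c$, the terms of $Z(\mu;L)$ with $N>e^{\sqrt L}$ sum to at most $C(z/z_c)^{e^{\sqrt L}}$ by (6). Hence $Z(\mu;L)\le e^{-(s(z)-o(1))L}$. Eq. (12) with $N'=4$ gives the matching lower bound, so $\sigma(\mu)=s(z)\ge\sigma_0$.

A pair $(n,L_1)$ chosen at $z_c$ can also be used at a nearby $z<z_c$, with $\tau$ increased by $(n/L_1)\log(z_c/z)$. This gives $\limsup_{z\uparrow z_c}s(z)\le\sigma_0+2\delta$, and (ii) follows.

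(iii) The graph distance between two marked vertices is less than $|V|$. By (6) and Lemma 5, the probability that the graph diameter exceeds $r$ is at most $Ce^{C\log^2N-r}$. Integrating (6) over separations greater than $r$ gives the bound $Ce^{C\log^2N-cr}$ for the Euclidean diameter. ∎

**Corollary.** *For the same couplings and any $0<\lambda_1<\lambda_2$, the average of the observable $\sigma_N(L)$ over $\lambda_1\sqrt N\le L\le\lambda_2\sqrt N$ tends to $\sigma_0$. If $b=0$, then $\sigma_N(\lambda\sqrt N)\to\sigma_0$ for every $\lambda>0$.*

*Proof.* The first claim follows by integrating (2) and using (i).

For $b=0$, Gaussian integration makes $Z_N(L)$ a positive combination of exponentials in $L^2$. The functions $t\mapsto N^{-1/2}\log\big(Z_N(\sqrt{tN})/Z_N\big)$ are therefore convex. They converge to $-\sigma_0\sqrt t$, so their derivatives converge as well. ∎

The Monte Carlo acceptance rule of [3] contains a factor $1/(N+1)$, which suggests an additional weight $1/N!$ in the sum over $N$. This does not change the limit. That ensemble averages $z_c^NZ_N(L)$ and $z_c^NZ_N$ over a Poisson distribution of mean $\bar N=z/z_c$. Both quantities are bounded, and values of $N$ outside $[\bar N/2,2\bar N]$ have probability $O(e^{-c\bar N})$. Hence (i) carries over when $\bar N\to\infty$ and $L\propto\sqrt{\bar N}$.

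## 5 Summary and conclusion

We have proved that the fluid surface model of [3] has a nonvanishing string tension in the thermodynamic limit for all $b\ge0$ and $\alpha\le-C_0(1+b)$. The tension takes one value $\sigma_0$, of order $\sqrt{|\alpha|}$, over the whole range $\log^2N\ll L\ll N$. The canonical and grand canonical definitions agree. The vanishing of the mass gap expected in [4] at $\alpha=0$ therefore does not extend to these measures.

The free surface is collapsed in this region, as predicted in [8,9] for $b=0$. A nonzero $\sigma$ alone is thus not a sign of a smooth phase, which restricts its use as the order parameter proposed in [7].

Three questions are not settled here: the behavior at the simulated point $\alpha=-5.5$, $b\simeq1.9$; the order of the transition reported there; and the convergence of the observable (2) without averaging over $L$ when $b>0$.
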